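\documentclass[11pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\title{Long distance photon-counting optical time-domain reflectometry toward the quantum limit based on frequency-selective pulse stacking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We derive the largest dynamic range that a photon-counting optical time-domain reflectometer with one detector can reach at a given peak power, two-point resolution and measurement time. We prove that no intensity code surpasses a single pulse read by a noiseless detector. At $100\ \mathrm{m}$ resolution, the best fixed frequency-selective delay network lifts this ceiling by $10.2\ \mathrm{dB}$. The best switched network lifts it by about $16.4\ \mathrm{dB}$ over $250\ \mathrm{km}$, and comes within $0.54\ \mathrm{dB}$ of the quantum limit apart from detection efficiency. For a fixed network with $3\ \mathrm{dB}$ insertion loss and $5\%$ crosstalk, we calculate that the $42.19\ \mathrm{dB}$ of an existing up-conversion system rises to at least $49.2\ \mathrm{dB}$ in the same $13$ minutes. The best measured value known to us is $46.9\ \mathrm{dB}$ in $40$ minutes. All our results are theoretical, and no experiment or simulation is reported.

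\section{Introduction}

An optical time-domain reflectometer (OTDR) maps the loss of a fiber under test (FUT) from the arrival times of Rayleigh backscatter \cite{Barnoski}. On long links the backscatter falls to a few photons, and photon-counting instruments ($\nu$-OTDR) outperform those with linear photodiodes \cite{Eraerds}. With an ultra-low noise up-conversion detector and $1\ \mu\mathrm{s}$ pulses, Shentu et al.\ measured a dynamic range of $42.19\ \mathrm{dB}$ in $13$ minutes \cite{Shentu}. With a superconducting single photon detector (SSPD), Zhao et al.\ reached $46.9\ \mathrm{dB}$ in $40$ minutes at the same $100\ \mathrm{m}$ two-point resolution \cite{Zhao}. We know of no larger value for a $\nu$-OTDR at this resolution. Recent work has also brought centimeter resolution to $100\ \mathrm{km}$ of fiber \cite{Sun}.

Detector noise is now so low that little is left to gain from reducing it, and the peak power is restricted by fiber nonlinearity. What remains is the duty cycle, which is only $4\times10^{-4}$ in \cite{Shentu}. Golay and simplex codes raise the duty cycle of conventional OTDRs \cite{Nazarathy,Lee}, but multiplexing is known to lose its advantage under shot noise \cite{Harwit}. The alternative is to decode in the optical domain. Soto et al.\ launched time-shifted pulses of different frequencies into a Brillouin sensor and realigned them before detection, which gave $4.8\ \mathrm{dB}$ of signal-to-noise ratio (SNR) with three frequencies \cite{Soto}. Pastor-Graells et al.\ optically compressed the backscatter of chirped pulses in a phase-sensitive OTDR \cite{Pastor}. We take the idea of stacking from these works. To our knowledge, it has not been determined how much such a receiver can gain in a long distance $\nu$-OTDR, where the delay lines are lossy and the trace spans ten decades, or whether a better receiver exists.

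Here, we answer both questions. We first bound the gain of a fixed stacker from below, with loss, crosstalk and dark counts included, and apply the bound to the systems of \cite{Shentu,Zhao}. We then give matching upper and lower bounds for three classes of receiver. They show that the stacker is out of reach of every intensity code, and that a switched receiver is in turn out of reach of every fixed stacker.

\section{Proposed Setup}

\begin{figure}[htbp]
\centering
\begin{tabular}{c}
\fbox{Laser} $\to$ \fbox{FS} $\to$ \fbox{Gate} $\to$ \fbox{Circ} $\leftrightarrow$ \fbox{FUT}\\[8pt]
\fbox{Circ, port 3} $\to$ \fbox{DEMUX} $\to$ \fbox{Delays, MUX} $\to$ \fbox{Shutter} $\to$ \fbox{SPD}
\end{tabular}
\caption{Transmitter (top) and receiver (bottom) of the proposed $\nu$-OTDR. FS: frequency shifter, Circ: circulator, DEMUX and MUX: trees of Mach-Zehnder interleavers, SPD: single photon detector with time tagging. The stacker is bypassed for the near part of the FUT.}\label{setup}
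\end{figure}

Fig.~\ref{setup} outlines the instrument. In each period the transmitter sends $K$ consecutive pulses of width $\tau$, all at the allowed peak power and each at its own frequency. The receiver separates the frequencies, delays the backscatter of the $j$th pulse by $(K-j)\tau$, and recombines the light. The $K$ traces thus reach one detector in register. Since their frequencies differ, recombination has no intrinsic loss and the long delays need no phase stabilization.

As an example we take $\tau=1\ \mu\mathrm{s}$ and $K=128$, with a frequency step of $80\ \mathrm{MHz}$. The step exceeds the Brillouin linewidth of about $30\ \mathrm{MHz}$. The whole span, $0.08\ \mathrm{nm}$, fits in the $0.2\ \mathrm{nm}$ acceptance band of a typical up-conversion waveguide \cite{Zhang}. DEMUX and MUX are seven-level interleaver trees, as in an optical Fourier transform \cite{Hillerkuss}. Each node of the MUX has a delay of $\tau,2\tau,\dots,$ or $64\tau$ in one input, according to its level. The longest path contains $26\ \mathrm{km}$ of fiber. The complete network has $254$ interleavers and $91\ \mathrm{km}$ of fiber, so its cost in hardware is substantial.

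We use the usual incoherent description of an OTDR. Propagation is linear, powers add, and coherent fading and polarization fluctuations are taken as averaged out. Time is divided into $N$ slots of length $\tau$, and the FUT into cells of length $v\tau/2$, where $v$ is the group velocity. At most one full-power pulse is launched per slot. It returns from cell $k\ge1$ after $k$ slots and yields, on direct detection, $s_k$ counts on average. For a uniform fiber with attenuation coefficient $\alpha$,
\begin{equation}
s_k=s_1q^{k-1},\qquad q=e^{-\gamma},\qquad \gamma=\alpha v\tau .
\end{equation}
The values of \cite{Shentu}, $0.195\ \mathrm{dB/km}$ and a $2.14\ \mathrm{ms}$ round trip over $216.95\ \mathrm{km}$, give $\gamma=9.10\times10^{-3}$. The delay lines are made of the same fiber, so a delay of $l$ slots transmits $q^l$.

The count in slot $i$ is a Poisson variable with mean
\begin{equation}\label{model}
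\lambda_i=d+\sum_k a_{ik}s_k,\qquad a_{ik}=\sum_{l\ge0}q^l e_{ikl}.
\end{equation}
Here $d$ is the background count per slot. The number $e_{ikl}\ge0$ is the part of a full-power return from cell $k$ that enters the receiver in slot $i-l$ and is delayed by $l$ slots. A return can be divided but not amplified, so for every launch slot $t$ and every cell $k$,
\begin{equation}\label{passive}
\sum_{l\ge0}e_{t+k+l,\,k,\,l}\le1 .
\end{equation}

The task is to give an unbiased estimate $\hat s_k$ of each of $s_1,\dots,s_n$. This fixes the two-point resolution at one cell. The SNR of cell $k$ is $\rho_k=s_k/\sigma(\hat s_k)$, where $\sigma$ denotes the standard deviation, and the SNR of the trace is $\rho=\min_{k\le n}\rho_k$. We evaluate it on a uniform fiber that continues past cell $n$, and count the light from beyond cell $n$ as a known background. The dynamic range is $5\log_{10}(s_1/s_n)$ for the weakest $s_n$ that gives the required $\rho$.

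\section{Long distance $\nu$-OTDR Application}

Let $T$ be the transmission of the stacker along the intended paths, not counting the delay fiber. Stacking multiplies the trace by
\begin{equation}
G=T\sum_{l=0}^{K-1}q^l=T\,\frac{1-q^K}{1-q}
\end{equation}
and adds no dark counts. For $K=128$ we have $q^K=0.312$ and $G=75.9\,T$.

Crosstalk might be expected to spoil this gain, because the near end of the trace is about $10^{10}$ times brighter than the far end. It does not, provided that the period is at least $n+K$ slots, so that cell $n$ is recorded before any light of the next burst returns. Suppose that light meant for delay $l$ takes delay $l'$. It falls in the bin of cell $k$ if it came from cell $k+l-l'$, and its strength is then proportional to
\[
q^{l'}s_{k+l-l'}=q^l s_k .
\]
The change in delay loss cancels the change in fiber loss. Hence, if the misrouted power of each frequency is at most a fraction $\chi<1$ of its correctly routed power, the crosstalk in every bin is at most $\chi Gs_k$. Earlier periods add a relative amount below $10^{-11}$ in our examples, which we include in $\chi$.

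The crosstalk can be removed at little cost in noise. Let $Y_k$ be the total count of bin $k$ after $M'$ periods, and put $z_k=(Y_k/M'-d)/G$. In vector form, the mean of $z$ is $(I+C)s+\beta$. The matrix $C\ge0$ is the calibrated crosstalk among the first $n$ cells, $\beta\ge0$ comes from beyond cell $n$, and $Cs+\beta\le\chi s$ entry by entry. It follows that $C^rs\le\chi^rs$ for all $r$. Therefore
\begin{equation}
\hat s=\sum_{r\ge0}(-C)^r(z-\beta)
\end{equation}
converges and is unbiased. The standard deviation of a sum is at most the sum of the standard deviations. So if $\sigma(z_k)\le s_k/\rho_0$ for all $k$, then
\begin{equation}\label{deconv}
\sigma(\hat s_k)\le\frac{1}{\rho_0}\sum_{r\ge0}(C^rs)_k\le\frac{s_k}{(1-\chi)\rho_0}.
\end{equation}
The same series shows that leaving $\beta$ unsubtracted causes a bias of at most $\chi s_k/(1-\chi)$. Poisson statistics give $\sigma(z_k)^2\le[(1+\chi)Gs_k+d]/(M'G^2)$. The worst cell is the last one, and we obtain
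\begin{equation}\label{snr}
\rho^2\ge\frac{(1-\chi)^2M'(Gs_n)^2}{(1+\chi)Gs_n+d}.
\end{equation}

We compare this with a single-pulse instrument that has the same peak power, detector and background, and averages $M\ge M'$ periods. If its weakest cell gives $s_{\rm ref}$ counts per pulse, its squared SNR is $Ms_{\rm ref}^2/(s_{\rm ref}+d)$. Define
\[
\kappa=\frac{(1-\chi)^2}{1+\chi}\,\frac{M'}{M}\le1 .
\]
For $s_n=s_{\rm ref}/(\kappa G)$, the right side of Eq.~(\ref{snr}) is at least $Ms_{\rm ref}^2/(s_{\rm ref}+\kappa d)$, which is no less than the single-pulse value. The dynamic range thus increases by
\begin{equation}\label{gain}
\Delta R\ge5\log_{10}(\kappa G)\ \mathrm{dB}.
\end{equation}
The argument also holds with the signal terms dropped from both denominators, which is the RMS noise level convention of \cite{Shentu}. Eq.~(\ref{gain}) does not involve the backscatter coefficient, the detection efficiency or the dark count rate. It can therefore be added to a measured dynamic range.

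To apply it to the system of \cite{Shentu}, we divide the $13$ minutes into three steps. The first is the original $3$ minute measurement of the initial $120\ \mathrm{km}$. The second uses single pulses at $23\ \mathrm{dBm}$ for $30\ \mathrm{s}$ and covers $100$--$160\ \mathrm{km}$. It has $20$ times fewer periods than the original $10$ minute step, but the backscatter at $160\ \mathrm{km}$ is more than $150$ times that at the original limit. These cells thus meet the hypothesis of Eq.~(\ref{deconv}) with a wide margin, and their rows of $C$ vanish. The third step uses the stacker for $570\ \mathrm{s}$ with a $3\ \mathrm{ms}$ period, which accommodates $290\ \mathrm{km}$. The shutter opens at $150\ \mathrm{km}$. There the stacked count rate is below the rate at $100\ \mathrm{km}$, where the detector was switched on in \cite{Shentu}.

We now have $M'=1.9\times10^5$ against $M=2.4\times10^5$. We assume $T=0.5$, about $0.2\ \mathrm{dB}$ per interleaver passed, and $\chi=0.05$. Then $G=38.0$, $\kappa=0.680$ and $\Delta R\ge7.0\ \mathrm{dB}$. The predicted dynamic range is at least $49.2\ \mathrm{dB}$, or $252\ \mathrm{km}$ of fiber, with the same detector, peak power and measurement time. It stays above $46.9\ \mathrm{dB}$ for insertion losses up to $7.5\ \mathrm{dB}$. For the SSPD system of \cite{Zhao}, taking $M'/M=2/3$ to allow for the longer period, Eq.~(\ref{gain}) predicts at least $53.5\ \mathrm{dB}$.

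These figures depend on the assumed $T$ and $\chi$, and on a transmitter as dark between bursts as the original ones. The two-point resolution remains about $100\ \mathrm{m}$. The interleavers round the pulse edges over some $10\ \mathrm{ns}$, however, so we do not claim the $10\ \mathrm{cm}$ edge location of \cite{Shentu} for the stacked step. A strong reflection can also violate $Cs\le\chi s$ within $13\ \mathrm{km}$ of its position. The estimate is still unbiased there, but it is noisier.

\section{Limits of the Dynamic Range}

To compare different instruments, we write
\begin{equation}
\rho^2=\Lambda\,s_n\,\frac{N}{n}.
\end{equation}
A single pulse sent every $n$ slots and read by a noiseless detector has $\Lambda=1$, and any other noiseless instrument gains $5\log_{10}\Lambda$ in dynamic range over it. Table~\ref{limits} lists the limits derived below. The upper bounds hold for any $d\ge0$. The first three are attained with ideal components and long measurements, the first two up to terms of order $q^n$ and the third in the limit $\gamma\to0$ at fixed $n\gamma$.

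\begin{table}[htbp]
\centering
\begin{tabular}{lcc}
\hline
Receiver & Limit of $\Lambda$ & Gain (dB)\\
\hline
One detector, any intensity code & $1$ & $0$\\
One detector, fixed delay network & $1/(1-q)$ & $10.2$\\
One detector, switched delay network & $0.78\,n$ & $16.4$\\
Any measurement (quantum bound) & $n/\eta$ & $17.0$\\
\hline
\end{tabular}
\caption{Limits at equal peak power, resolution and measurement time. The last column is for $\tau=1\ \mu\mathrm{s}$, $n=2500$ and detection efficiency $\eta=1$.}\label{limits}
\end{table}

Our starting point is the Cram\'er-Rao inequality for Eq.~(\ref{model}),
\begin{equation}\label{crb}
\rho_k^2\le s_k^2\,\Big\langle\sum_i\frac{a_{ik}^2}{\lambda_i}\Big\rangle .
\end{equation}
It holds even if all other cells are known. The brackets denote an expectation, so the probe and the routing may depend on earlier counts. Gating and dead time can be imposed afterwards on the record of an ideal counter, and cannot raise the bound.

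\subsection{Intensity codes and fixed receivers}

In a fixed receiver, the routing of a return depends on the pulse that produced it, but not on its arrival time. Then $a_{ik}=h_{i-k}$ for a sequence with $0\le h_t\le H$ and $h_t=0$ for $t\le0$. For direct detection $h_t$ is the intensity code itself, and $H=1$. With a delay network, Eqs.~(\ref{model}) and (\ref{passive}) give $H=\sum_lq^l=1/(1-q)$.

Cut the times $t=1,\dots,N-n$ into blocks of $n$ consecutive slots, the last of which may be shorter. There are at most $N/n$ blocks. If $t$ lies in a block $\mathcal B$, every $u\in\mathcal B$ satisfies $u<t+n$, so
\[
\lambda_{t+n}\ge s_n\sum_{u<t+n}h_uq^{t-u}\ge s_nq^t\sum_{u\in\mathcal B}h_uq^{-u}.
\]
Consequently, omitting terms with $h_t=0$,
\[
\sum_{t\in\mathcal B}\frac{s_nh_t^2}{\lambda_{t+n}}\le H\,\frac{\sum_{t\in\mathcal B}h_tq^{-t}}{\sum_{u\in\mathcal B}h_uq^{-u}}=H .
\]
Adding the blocks in Eq.~(\ref{crb}) for $k=n$ yields
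\begin{equation}\label{fixed}
\Lambda\le H .
\end{equation}

For $H=1$, this says that no Golay, simplex, random or adaptive intensity code beats a noiseless single-pulse measurement. With $13$ minutes and $n=2500$, any such instrument needs $s_n\ge n/N=3.2\times10^{-6}$ to reach $\rho=1$. By Eq.~(\ref{snr}), the stacker of Section 3 needs only $6.6\times10^{-7}$, even with the $80\ \mathrm{Hz}$ dark count rate of \cite{Shentu}. It thus passes the ceiling of the whole class by $3.4\ \mathrm{dB}$.

For fixed networks, Eq.~(\ref{fixed}) is attained by an ideal stacker with $K=n$. With perfect routing the bursts can follow each other without a gap, and the detector sees a single-pulse trace multiplied by $(1-q^n)/(1-q)$.

\subsection{Switched receivers}

A fixed receiver spends most of its time on bright cells that are already well measured. Switching lets the detector dwell on the faint ones. To find the optimum, put $A=n\gamma$ and
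\[
\psi(u)=u\,(1-e^{-1/u}),
\]
which increases from $0$ to $1$ for $u>0$. Let $c_*\in(0,1)$ be the solution of
\begin{equation}\label{cstar}
\int_0^A\psi^{-1}(c_*e^{-x})\,dx=1 .
\end{equation}
It exists and is unique, because the integral increases continuously from $0$ to $\infty$ as $c_*$ goes from $0$ to $1$. We show that every receiver obeying Eqs.~(\ref{model}) and (\ref{passive}) has
\begin{equation}\label{switched}
\Lambda\le c_*n/q ,
\end{equation}
and that $\Lambda\ge cn$ is achievable for any $c<c_*$ when $\gamma$ is small enough at fixed $A$.

For the upper bound, let $w_{ik}=a_{ik}s_k/\lambda_i$ be the share of cell $k$ in slot $i$, and let $f_k=\langle\sum_iw_{ik}\rangle/N$. The shares in a slot add up to at most one, so $\sum_kf_k\le1$. For any $\theta\ge0$, the bound $e_{ikl}\le1$ and the bound $w_{ik}\le1$ give
\[
w_{ik}e_{ikl}q^l\le\theta e_{ikl}+w_{ik}(q^l-\theta)_+ ,
\]
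where $(x)_+=\max(x,0)$. By Eq.~(\ref{passive}), $\sum_{i,l}e_{ikl}\le N$. Eq.~(\ref{crb}) therefore becomes
\[
\rho_k^2\le s_k\Big\langle\sum_iw_{ik}a_{ik}\Big\rangle\le Ns_k\Big[\theta+f_k\sum_{l\ge0}(q^l-\theta)_+\Big].
\]
If $f_k=0$, then $\rho_k=0$. Otherwise choose $\theta=e^{-y}/q$ with $y=\gamma/f_k$. Since $q^l\le e^{-\gamma x}/q$ for $l\le x\le l+1$,
\[
\sum_{l\ge0}(q^l-\theta)_+\le\frac1q\int_0^{y/\gamma}(e^{-\gamma x}-e^{-y})\,dx=\frac{1-e^{-y}-ye^{-y}}{q\gamma}.
\]
It follows that $\rho_k^2\le Ns_k\,\psi(f_k/\gamma)/q$. If $\Lambda=cn$, every cell has $\rho_k^2\ge cNs_n$, and hence $f_{n-j}\ge\gamma\,\psi^{-1}(cq^{j+1})$ for $j=0,\dots,n-1$. Summing, and using the monotonicity of $\psi^{-1}$,
\[
1\ge\gamma\sum_{j=1}^n\psi^{-1}(cq^j)\ge\int_0^A\psi^{-1}(cq\,e^{-x})\,dx .
\]
Thus $cq\le c_*$, which is Eq.~(\ref{switched}).

For the construction, we launch a pulse in every slot, each at its own frequency. The frequency and arrival time of a return then identify its cell, and a frequency-selective switch can send it to any delay. Fix $c<c_*$. For $\delta>0$ and $b=0,\dots,\lceil A/\delta\rceil-1$, put $u_b=\psi^{-1}(ce^{-b\delta})$. By Eq.~(\ref{cstar}), the Riemann sum $\delta\sum_bu_b$ is less than $1$ for small $\delta$. We fix such a $\delta$, and then positive integers $Q$ and $r_b$ with
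\[
r_b/Q>\delta u_b,\qquad\sum_br_b\le Q .
\]
None of these depends on $\gamma$. Let $m$ be the smallest common multiple of the $r_b$ that is at least $\delta/\gamma$. Divide the FUT into sections of $m$ cells, numbered from $b=0$ at the far end, and fill up the nearest one with dummy cells. In a repeating pattern of $Q$ slots, section $b$ owns $r_b$ slots, and its cells take them in rotation. Each of its cells is then served exactly once in $L_b=mQ/r_b$ slots.

When a cell is served, its $L_b$ most recent returns are delivered together, and no other light is. They come from different pulses, so they can be merged without loss. The mean count of the cell per elapsed slot is
\[
s_k\,\frac{1-q^{L_b}}{L_b(1-q)}\ge s_k\,\psi\Big(\frac1{\gamma L_b}\Big),
\]
where we used $1-q\le\gamma$. As $\gamma\to0$, $1/(\gamma L_b)$ tends to $r_b/(Q\delta)>u_b$. Moreover $s_k\ge s_ne^{b\delta}$ in section $b$. For small $\gamma$, every cell therefore collects more than $cs_n$ counts per slot. For $d=0$ the squared SNR of a Poisson count equals its mean. So $\Lambda\ge cn$ once $N$ is large enough for the start-up to be negligible, which completes the proof.

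For $250\ \mathrm{km}$ of fiber $A\approx23$, and extending the integral in Eq.~(\ref{cstar}) to infinity changes it by about $10^{-10}$. The substitution $c_*e^{-x}=(1-e^{-y})/y$ then gives
\[
\int_{y_*}^\infty\Big(\frac1y-\frac1{e^y-1}\Big)\frac{dy}{y}=\frac1{y_*}-\sum_{j\ge1}E_1(jy_*)=1,
\]
where $E_1$ is the exponential integral. The root is $y_*\approx0.52$, so that $c_*=(1-e^{-y_*})/y_*\approx0.78$.

This is close to what any measurement can do with laser light, including coherent detection and detector arrays. Given the probe and the phases of the scatterers, the backscatter is a coherent state with amplitude vector $\xi_0+\sqrt{s_n}\,\xi$. Here $\xi_0$ comes from the other cells, and $\langle\|\xi\|^2\rangle\le N/\eta$. The quantum Fisher information of a coherent state is four times the squared norm of the derivative of its amplitude \cite{Helstrom,Delaubert}, which is $\|\xi\|^2/s_n$. Not knowing the phases cannot increase it. Hence $\rho^2\le s_nN/\eta$, that is, $\Lambda\le n/\eta$. Apart from its efficiency, one photon counter with lossy delay lines falls short of this bound by only $5\log_{10}(1/c_*)=0.54\ \mathrm{dB}$.

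\subsection{Finite isolation}

The optimal receiver must reject the near-end light by more than the round-trip loss of the FUT, and Raman scattering would also leak between its channels. It is a limit of principle rather than a practical design. However, modest isolation is enough to pass the limit for fixed networks.

An interleaver tree is periodic in frequency, so one stacker can serve $B$ frequency bands when it is followed by a broadband detector. We send $B$ bursts back to back, one in each band, in a frame of $n+BK$ slots. Behind the stacker, a fast selector passes one band and attenuates the others by a factor $\epsilon$. Its insertion loss is counted in $T$.

Divide the FUT into sections of $K$ cells, again numbered from $b=0$ at the far end, and devote a fraction $(1-q^K)q^{bK}$ of the frames to section $b$. In such a frame the selector passes each band during the $K$ slots in which its stacked trace covers that section. These $B$ windows follow each other without overlap. A burst launched $j$ bursts later is brighter by $q^{-jK}$, and $j\le B-1$. Summing the geometric series, the total crosstalk is at most
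\[
\chi_B=\chi+(1+\chi)\,\frac{\epsilon\,q^{-(B-1)K}}{1-q^K}.
\]
Each cell of section $b$ is observed $B(1-q^K)q^{bK}N/(n+BK)$ times and has $s_k\ge s_nq^{-bK}$. For $d=0$, large $N$ and $\chi_B<1$, Eq.~(\ref{deconv}) then gives
\begin{equation}
\Lambda\ge\frac{(1-\chi_B)^2}{1+\chi_B}\,G\,(1-q^K)\,\frac{Bn}{n+BK}.
\end{equation}
With $40\ \mathrm{dB}$ isolation, $B=6$, $K=128$, $\chi=0.05$ and $n=2500$, we find $\chi_B=0.102$ and $\Lambda\ge175\,T$. By Eq.~(\ref{fixed}), no fixed network with the same insertion loss exceeds $T/(1-q)\approx110\,T$, even with unlimited channels and no crosstalk.

\section{Conclusion}

In conclusion, we have determined the optimal dynamic range of a single-detector $\nu$-OTDR with direct detection, with a fixed delay network and with a switched delay network. Intensity coding cannot pass the noiseless single-pulse limit, fixed networks pass it by at most $10.2\ \mathrm{dB}$ at $100\ \mathrm{m}$ resolution, and ideal switched networks come within $0.54\ \mathrm{dB}$ of the quantum bound. A stacker with $3\ \mathrm{dB}$ insertion loss and $5\%$ crosstalk is predicted to give at least $49.2\ \mathrm{dB}$ in $13$ minutes with an existing up-conversion detector, and at least $53.5\ \mathrm{dB}$ with an existing SSPD system. Both predictions exceed the measured $46.9\ \mathrm{dB}$, and both remain to be tested in an experiment.

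\end{document}
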